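\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title{The number of real curves through points in an abelian surface}
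\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a class of self-intersection $2n$ on an abelian surface, the complex count of genus $g\geq 3$ curves through $g$ points is $n^{3g-4+o(1)}$. We prove that the largest possible number of real curves through real points, over all real abelian surfaces and all generic configurations, is $n^{2g-3+o(1)}$. For the multiples of a fixed class, and more generally when the surface does not degenerate, we give an asymptotic formula for the number of real curves, counted without signs. Its main term is a sum of volumes over tropical types, and depends on the points only through the components of the real locus that contain them. The reason is that almost all real curves of large degree are close to the tropical limit, although neither the surface nor the points are.
\end{abstract}

\maketitle
\tableofcontents

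\section{Introduction}

\subsection{The real enumerative problem}

Let $A$ be an abelian surface and $\beta$ an ample class with $\beta^2=2n$. Finitely many genus $g$ curves in this class pass through $g$ generic points. The corresponding reduced Gromov--Witten invariant is known. For primitive $\beta$, J.~Bryan and N.~C.~Leung \cite{BL} showed that it is the coefficient $N_g(n)$ of $q^n$ in $g\big(\sum_k k\sigma_1(k)q^k\big)^{g-1}$. In general it equals $\sum_{k|\beta}k^{4g-3}N_g(n/k^2)$, by T.~Blomme's multiple cover formula \cite{Bl3,Bl}; see \cite{BC,OP} for later work on other insertions. For $g\geq3$, the complex count is therefore $n^{3g-4+o(1)}$.

Suppose now that $A$, $\beta$ and the configuration $\P$ are real. We denote by
$$R_g(A,\beta,\P)$$
the number of real integral curves of geometric genus $g$ and class $\beta$ through $\P$. This number is not an invariant. The basic question about it, which W.~Fulton raised for enumerative problems in general (see \cite{So}), is how many of the solutions can be real.

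For curves through points, the two usual tools give lower bounds. Correspondence theorems \cite{Mi} compute the real count for special configurations, close to a tropical limit. Welschinger invariants \cite{We} apply to all generic configurations, but they are signed counts. For rational curves in toric del Pezzo surfaces, I.~Itenberg, V.~Kharlamov and E.~Shustin \cite{IKS} combined the two to show that the real and complex counts are equivalent in the logarithmic scale.

\subsection{Results}

We determine the growth of $R_g$ for each $g\geq3$. The first result is an upper bound which is uniform in the surface, the class and the points.

\begin{theom}[\ref{theo-upper}]
Let $g\geq3$ and $\epsilon>0$. For every real abelian surface $A$, every real ample class $\beta$ with $\beta^2=2n$, and every generic real configuration $\P$ having at least three orbits under conjugation,
$$R_g(A,\beta,\P)\leq C_{g,\epsilon}\,n^{2g-3+\epsilon}.$$
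\end{theom}

The condition on orbits holds if all the points are real, and is automatic if $g\geq5$.

The class $\beta/\sqrt n$ defines a flat K\"ahler metric of volume one on $A$. The \emph{systole} of $(A,\beta)$ is the length of its shortest closed geodesic. It does not change when $\beta$ is replaced by a multiple.

\begin{theom}[\ref{theo-asymptotic}]
Let $g\geq3$. There is $\eta>0$ such that, for all $(A,\beta)$ of systole at least $\varsigma>0$ and all generic configurations $\P$ of real points,
$$R_g(A,\beta,\P)=\sum_{(\Gamma,\nu)}\rho(\Gamma,\nu)\vol\Pi(\Gamma,\nu)+O_{g,\varsigma}\big(n^{2g-3-\eta}\big).$$
The sum lies between two positive constants, depending on $g$ and $\varsigma$, times $n^{2g-3}$. It depends on $\P$ only through the components of $A(\RR)$ containing the points.
\end{theom}

The sum is over simple types of trivalent tropical curves. Here $\Pi$ is the polytope of tropical curves of the given type and degree, and $\rho$ is a number of admissible sign distributions; both are defined in Section~\ref{sec-trop}.

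Thus the maximal number of real curves through real points is $n^{2g-3+o(1)}$, in every divisibility (Corollary~\ref{coro-max}). The ratio of the real count to the complex count is at most $n^{1-g+o(1)}$, so logarithmic equivalence fails on abelian surfaces. On the other hand, the unsigned count is asymptotically invariant: no position of the points in their components is better than another, to leading order. We do not treat $g=2$, and we do not sum the series in closed form.

\subsection{Idea of proof}

A curve through $\P$ gives integer data: the periods of the two coordinate forms, along cycles and along paths joining the marked points. By o-minimality, these data determine the curve up to a bounded number of choices. The upper bound is thus a lattice point count. It rests on the fact that the Hodge form stays reduced in a fixed basis near the boundary of the moduli space. This principle is due to B.~Bakker, B.~Klingler and J.~Tsimerman \cite{BKT}; we check directly the case we need.

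For real curves, the lattice point count is dominated by the deepest cusps of the moduli space. We show that almost every real solution consists of pairs of pants joined by $4g-3$ long thin cylinders. For such curves the period equations are linear up to a negligible error, which gives a correspondence theorem on a fixed surface. It plays the role that T.~Nishinou's theorem for Mumford families \cite{Ni} plays in \cite{Bl}. Cutting a tropical curve at its marked points, the moments of edges, and the product formula for the resulting determinant come from \cite{Mi,Bl1}.

\subsection{Plan of the paper}

Section~\ref{sec-periods} sets up the periods of real curves, and Section~\ref{sec-upper} proves the upper bound. Section~\ref{sec-trop} defines the tropical types, proves the correspondence and estimates the tropical series. The asymptotic formula is proved in Section~\ref{sec-asym}.

Throughout, $g\geq3$ and $m=\sqrt n$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $g$ and $\epsilon$, and from Section~\ref{sec-trop} on also on $\varsigma$.

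\section{Real abelian surfaces, real curves and periods}\label{sec-periods}

\subsection{Real abelian surfaces}

A real abelian surface is $A=\CC^2/L$, where $L$ is stable under conjugation. Write the coordinates as $x_a+iy_a$, and set $L^+=L\cap\RR^2$ and $iL^-=L\cap i\RR^2$. Then $2L\subset L^+\oplus iL^-\subset L$.

A class $\beta\in H_2(A,\ZZ)=\wedge^2L$ is \emph{real} if conjugation sends it to $-\beta$, as it does for the class of a real curve. Then $dx_1\wedge dx_2$ and $dy_1\wedge dy_2$ vanish on $\beta$, so $\beta$ is determined by the matrix $\big(\int_\beta dx_a\wedge dy_b\big)$. For $\beta$ ample this matrix is symmetric and positive definite. We choose real coordinates in which it equals $mI$. Then $L$ has covolume one, so
$$\covol(L^+)\covol(L^-)\asymp1,$$
and the systole is the length of a shortest non-zero vector of $L$.

Integral curves of geometric genus $g'$ in $A$ move in families of dimension at most $g'$ (see \cite{DS}). Hence, for $\P=(p_1,\dots,p_g)$ outside a proper closed subvariety of $A^g$, the following holds. No integral curve of genus less than $g$ and class $\beta/k$ contains $\P$, only finitely many of genus $g$ and class $\beta$ do, and these are smooth at the $p_i$. We call such a configuration \emph{generic}. It is \emph{real} if conjugation permutes its points; it then has $r$ real points and $s$ conjugate pairs, with $r+2s=g$.

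\begin{defi}
A \emph{solution} is a smooth real curve $(C,\sigma)$ of genus $g$, with marked points $z=(z_1,\dots,z_g)$ and a real map $f:C\to A$ of class $\beta$ such that $f(z_i)=p_i$. Its \emph{periods} are the integrals of the $\CC^2$-valued form $\omega=df$ over $H_1(C,z)$.
\end{defi}

For generic real $\P$, normalization identifies the curves counted by $R_g(A,\beta,\P)$ with the solutions up to isomorphism. A solution satisfies $\sigma^*\omega=\overline\omega$ and
\begin{equation}\label{eq-solution}
\int_C\Re\omega\wedge\Im\omega=mI,\qquad \int_\gamma\omega\equiv\P(\gamma)\bmod L\quad\text{for }\gamma\in H_1(C,z),
\end{equation}
where $\P(\gamma)=\sum c_ip_i$ if $\partial\gamma=\sum c_iz_i$. Conversely, a holomorphic form with these properties integrates to a solution.

\subsection{Sectors}

Let $(C_0,z,\sigma)$ be a real stable curve of genus $g$ with $g$ marked points, and let $\Gamma$ be its dual graph. The base of its Kuranishi family is a polydisc with coordinates $(\zeta,t)$, where $t_e=0$ is the locus on which the node $e$ persists. We choose them so that the real structure acts by $\zeta\mapsto\overline\zeta$ and $t_e\mapsto\overline{t_{\sigma e}}$. Put
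$$\ell_e=-\tfrac1{2\pi}\log|t_e|.$$
We pass to a small relatively compact polydisc, on which $\ell_e\geq1$.

Cut the set of smooth real fibers into finitely many pieces by fixing the signs of the real $t_e$, a branch of the argument for each conjugate pair, and the order of the $\ell_e$. We call these pieces \emph{sectors}. On a sector, $H_1(C,z)$ is a fixed lattice with a fixed action of $\sigma$, and $\ell_{\sigma e}=\ell_e$.

Real stable pointed curves form a compact space (compare \cite{Se}). Indeed, a sequence of them subconverges in $\overline{\mathcal M}_{g,g}$, and the isomorphisms with the conjugate curves subconverge because this stack is separated. So finitely many sectors contain all smooth real pointed curves. We fix such a collection, depending only on $g$.

For an oriented edge $e$, orient the vanishing cycle $\alpha_e$ so that $\gamma_e=\alpha_e\cdot\gamma$ is the number of times $\gamma$ runs through $e$. For a section $\varpi$ of the Hodge bundle and $\gamma\in H_1(C,z)$, we have the classical expansion
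\begin{equation}\label{eq-plumbing}
\int_\gamma\varpi=\sum_e\gamma_e\,\frac{\log t_e}{2i\pi}\int_{\alpha_e}\varpi+(\text{holomorphic function of }\zeta,t).
\end{equation}
It follows by integrating $\varpi$ term by term in the necks $xy=t_e$; see \cite{HN} for finer expansions.

\begin{lem}\label{lem-finite}
In a sector, the number of solutions with prescribed periods is $O(1)$.
\end{lem}

\begin{proof}
For a homomorphism $H_1(C,z)\to\CC^2$, consider the set of points of the sector where it is given by a holomorphic form. By \eqref{eq-plumbing}, these sets form a family definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$ \cite{DM}. The finite members of a definable family have bounded cardinality. For the periods of a solution, every point of the set is again a solution by \eqref{eq-solution}, so the set is finite.
\end{proof}

\subsection{Reduction of the Hodge form}

\begin{defi}
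A family of positive definite matrices $Y$ is \emph{reduced}, with weights $y_i>0$, if $Y\asymp\diag(y_i)$ as quadratic forms and $|Y_{il}|\lesssim\min(y_i,y_l)$.
\end{defi}

Principal submatrices of a reduced family are reduced. By the cofactor formula, $Y^{-1}$ is reduced with weights $1/y_i$.

Let $H^\pm\subset H^1(C,\QQ)$ be the eigenspaces of $\sigma^*$. They are Lagrangian, and dual to each other.

\begin{lem}\label{lem-sector}
The following holds on each sector, for each fixed $\gamma\in H_1(C,z)$.
\begin{enumerate}
\item There is a fixed basis $\xi_1,\dots,\xi_g$ of $H^-$ whose Gram matrix $Y$ for the Hodge norm is reduced.
\item On holomorphic forms, integration over $\gamma$ is a combination, with bounded real coefficients, of the integrals over a fixed basis of $H_1(C)$.
\item Every holomorphic form $\varpi$ satisfies
$$\ell_e\Big|\int_{\alpha_e}\varpi\Big|^2\lesssim\|\varpi\|^2,\qquad \int_\gamma\varpi=i\sum_e\gamma_e\ell_e\int_{\alpha_e}\varpi+O(\|\varpi\|).$$
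\end{enumerate}
\end{lem}

\begin{proof}
Go through the edges by decreasing length, and keep $\alpha_e$ if it is not in the span of the previous ones. Add $a$-cycles of the components of $C_0$ to obtain a Lagrangian family $\alpha_1,\dots,\alpha_g$, and complete it to a symplectic basis of $H_1(C,\QQ)$. Put $d_l=\ell_e$ if $\alpha_l$ is a kept cycle $\alpha_e$, and $d_l=1$ otherwise.

The forms $\varpi_l$ dual to the $\alpha_l$ are a frame of the Hodge bundle on the polydisc. The number $\int_{\alpha_e}\varpi_l$ is constant, and vanishes unless $\ell_e\leq d_l$. So \eqref{eq-plumbing} gives
\begin{equation}\label{eq-orders}
\Re\int_\gamma\varpi_l=O(1),\qquad\Im\int_\gamma\varpi_l=O(d_l).
\end{equation}
Let $X+iZ$ be the period matrix, so that $Z$ is the Gram matrix of the $\varpi_l$. Then $X=O(1)$ and $Z=\sum_e\ell_e\,\alpha_e\otimes\alpha_e+O(1)$. Integrating over a compact set away from the nodes gives $Z\gtrsim I$. Hence $Z\gtrsim I+\sum_e\ell_e\,\alpha_e\otimes\alpha_e$. With \eqref{eq-plumbing} this proves (3), and with \eqref{eq-orders} it shows that $Z$ is reduced with weights $d_l$.

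For (2), write $\big(\int_\gamma\varpi_l\big)_l=c+(X+iZ)c'$ with real vectors $c,c'$. Since $|(Z^{-1})_{il}|\lesssim1/d_l$, \eqref{eq-orders} shows that $c'$, and then $c$, is bounded.

A real class with period vectors $a,b$ has squared Hodge norm
$$a^\intercal Za+(b-Xa)^\intercal Z^{-1}(b-Xa).$$
As $X$ is bounded and $d_l\geq1$, this form is reduced with weights $d_l$ and $1/d_l$. The order of these $2g$ weights is constant on the sector. Take a basis of $H^-$ in echelon form, where the leading coordinate of a vector is the one of largest weight, and let $y_i$ be the leading weight of $\xi_i$. A fixed triangular change of basis of this kind preserves both conditions of the definition. This proves (1).
\end{proof}

\section{The upper bound}\label{sec-upper}

\subsection{Coordinates on the periods}

Fix a sector and a solution in it. The class of $\Im\omega$ is anti-invariant and that of $\Re\omega$ is invariant. Define $u_i,v_i\in\RR^2$ by
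$$[\Im\omega]=\sum_i\xi_i\otimes v_i,\qquad u_i=\int_C\Re\omega\wedge\xi_i.$$
These vectors determine the absolute periods. We have $u_i\in M^+$ and $v_i\in M^-$, where $M^\pm=\frac1NL^\pm$ for an integer $N$ depending only on $g$. Since $\Im\omega=*\Re\omega$, we get
\begin{equation}\label{eq-uv}
u_i=\sum_lY_{il}v_l,\qquad\sum_iu_i\otimes v_i=mI.
\end{equation}
Taking the trace, and using that $Y$ and $Y^{-1}$ are reduced, gives
\begin{equation}\label{eq-energy}
y_i|v_i|^2\lesssim m,\qquad|u_i|^2\lesssim my_i,\qquad\text{hence }|u_i||v_i|\lesssim m.
\end{equation}
By \eqref{eq-uv}, $m(M^\mp)^*$ is a sublattice of $M^\pm$. Its index is $\asymp n$.

Let $(e_1,e_2)$ and $(f_1,f_2)$ be bases of $M^-$ and $M^+$ realizing the successive minima. For a large constant $c_0$, set
$$B^+=\{u:|u\cdot e_1|,|u\cdot e_2|\leq c_0m\},\qquad B^-=\{v:|v\cdot f_1|,|v\cdot f_2|\leq c_0m\}.$$
The box $B^\pm$ is covered by $O(1)$ fundamental cells of $m(M^\mp)^*$, so it contains $O(n)$ points of $M^\pm$.

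\begin{lem}\label{lem-box}
If $c_0$ is large, then $u_i\in B^+$ and $v_i\in B^-$. If $v_j$ is a shortest non-zero vector among the $v_l$, then $|u_i|\lesssim m/|v_j|$ for all $i$.
\end{lem}

\begin{proof}
Every $v\in M^-$ satisfies $|v\cdot e_a|\leq|v|^2$. Indeed, either $|v|\geq|e_2|$, or $v$ is a multiple of $e_1$ and we use $|e_1\cdot e_2|\leq\frac12|e_1|^2$. Therefore $|u_i\cdot e_a|\lesssim\sum_ly_l|v_l|^2\lesssim m$. The same argument with $Y^{-1}$ applies to $v_i$. Finally, $|u_i|\lesssim\sum_ly_l|v_l|\lesssim m/|v_j|$ by \eqref{eq-energy}.
\end{proof}

\subsection{Counting lattice points}

For $v\in M^-\cap B^-$, put
$$K(v)=\#\{u\in M^+\cap B^+:|u||v|\leq c_0m\}.$$
We write $\dv(v)$ for the divisibility of a non-zero lattice vector.

\begin{lem}\label{lem-pairs}
We have $\sum_vK(v)\lesssim n^{1+\epsilon}$, and $\dv(v)K(v)\lesssim n$ for $v\neq0$.
\end{lem}

\begin{proof}
Let $ab\leq c_0m$, and set
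$$U=\{u\in M^+\cap B^+:|u|\leq a\},\qquad V=\{v\in M^-\cap B^-:|v|\leq b\}.$$
We claim that $\#U\cdot\#V\lesssim n$. If $a\geq|f_2|$ and $b\geq|e_2|$, then $\#U\lesssim a^2/\covol(M^+)$ and $\#V\lesssim b^2/\covol(M^-)$, and the claim follows.

Otherwise, by symmetry, we may assume $b<|e_2|$. Then $V=\{ke_1:|k|\leq T\}$ for an integer $T$, and we may assume $T\geq1$. Every $u\in U$ satisfies $|u\cdot e_1|\leq c_0m/T$. Since $Te_1\in B^-$, the non-zero group $M^+\cdot e_1\subset\RR$ is generated by elements of size at most $c_0m/T$. So there are $\gtrsim T$ vectors $x\in M^+$ whose products $x\cdot e_1$ lie in $[0,m]$ and differ pairwise by more than $2c_0m/T$. Adding multiples of $me_2^*\in M^+$, we arrange that $|x\cdot e_2|\leq m$. The sets $x+U$ are then disjoint and contained in $2B^+$. Thus $T\cdot\#U\lesssim n$, which proves the claim.

Order the $O(n)$ vectors of $M^-\cap B^-$ by length. By the claim, the $k$-th one has $K(v)\lesssim n/k$. Both statements follow, since a non-zero $v$ has position at least $\dv(v)$.
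\end{proof}

\begin{lem}\label{lem-absolute}
Fix an index $j$ and a vector $v\neq0$. Among the solutions in a sector with $v_j=v$, the absolute periods take $O\big(n^{g-2+\epsilon}\dv(v)\big)$ values.
\end{lem}

\begin{proof}
Let $J$ be the set of indices $l$ with $v\wedge v_l\neq0$. It does not contain $j$, and it is non-empty by \eqref{eq-uv}. Choose $k\in J$ maximizing $|v\wedge u_k|$. We have $v\wedge u_i=\sum_{l\in J}Y_{il}\,v\wedge v_l$ for all $i$. Inverting the reduced submatrix of $Y$ indexed by $J$ gives $y_l|v\wedge v_l|\lesssim|v\wedge u_k|$ for $l\in J$. Hence
\begin{equation}\label{eq-shear}
v\wedge u_k\neq0,\qquad|v\wedge u_j|\lesssim|v\wedge u_k|.
\end{equation}

Fix $k$, and fix the pairs $(u_i,v_i)$ for $i\neq j,k$. By \eqref{eq-energy} and Lemmas~\ref{lem-box} and~\ref{lem-pairs}, this leaves $O(n^{g-2+\epsilon})$ cases. In each of them $u_j\otimes v+u_k\otimes v_k$ is known. Wedging its second factor with $v$ determines the non-zero vector $Du_k\in M^+$, where $D=(v\wedge v_k)/\covol(M^-)$ is an integer. We have $|D|\lesssim n$ because $v,v_k\in B^-$, and $\dv(u_k)\lesssim n$ because $u_k\in B^+$. By the divisor bound, there are $O(n^\epsilon)$ choices for $(D,u_k)$.

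Once these are fixed, two choices of $(v_k,u_j)$ differ by $(\lambda v,-\lambda u_k)$ with $\lambda\dv(v)\in\ZZ$. By \eqref{eq-shear}, $|\lambda|\lesssim1$. So there are $O(\dv(v))$ of them.
\end{proof}

\begin{theo}\label{theo-upper}
Let $g\geq3$ and $\epsilon>0$. For every real abelian surface $A$, every real ample class $\beta$ with $\beta^2=2n$, and every generic real configuration $\P$ with $r+s\geq3$,
$$R_g(A,\beta,\P)\leq C_{g,\epsilon}\,n^{2g-3+\epsilon}.$$
\end{theo}

\begin{proof}
Fix a sector. Modulo $H_1(C,\QQ)$, the space $H_1(C,z;\QQ)$ has a basis made of $r+s-1$ invariant and $s$ anti-invariant integral classes. By \eqref{eq-solution}, the period over an invariant class lies in a fixed coset of $L^+$ in $\RR^2$. By Lemma~\ref{lem-sector}(2), it is a bounded real combination of the $u_i$. Likewise, the period over an anti-invariant class lies in a fixed coset of $iL^-$ and is a bounded real combination of the $iv_l$.

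Suppose that a shortest non-zero vector among the $v_l$ is $v_j=v$. Apply Lemma~\ref{lem-box} to differences of such periods, enlarging $c_0$ if necessary. Each invariant period takes at most $K(v)$ values, and each anti-invariant one takes $O(n)$ values. By Lemmas~\ref{lem-finite} and~\ref{lem-absolute}, the number of these solutions is
\begin{equation}\label{eq-fixed-v}
\lesssim n^{g-2+\epsilon}\,\dv(v)\,K(v)^{r+s-1}n^s\ \lesssim\ n^{2g-5+\epsilon}\,\dv(v)K(v)^2.
\end{equation}
Lemma~\ref{lem-pairs} gives $\sum_{v\neq0}\dv(v)K(v)^2\lesssim n^{2+\epsilon}$, and the theorem follows.
\end{proof}

\section{Tropical types and correspondence}\label{sec-trop}

From now on all points of $\P$ are real and the systole is at least $\varsigma$. The successive minima of $L^\pm$ are then $\asymp1$.

\subsection{Simple types}

Let $\Gamma$ be a connected graph with edge set $E$ and $g$ labelled legs. Let $H_\Gamma$ be its first homology relative to the ends of the legs. A \emph{slope function} $\nu$ assigns a vector $\nu_e\in\RR^2$ to each oriented edge, changes sign with the orientation, and is balanced at the vertices. Legs have slope zero. In other words, $\nu\in H_1(\Gamma)\otimes\RR^2$. We put $|\nu|=\max_e|\nu_e|$, and define linear maps
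$$\RR^E\xrightarrow{\ \Phi\ }\Hom(H_\Gamma,\RR^2)\xrightarrow{\ \kappa\ }\RR^2\otimes\RR^2.$$
The first is $\Phi(\ell)(\gamma)=\sum_e\gamma_e\ell_e\nu_e$, and gives the periods of the tropical curve with lengths $\ell$. The second evaluates a homomorphism on the cycle $\nu$. Thus $\kappa\Phi(\ell)=\sum_e\ell_e\,\nu_e\otimes\nu_e$.

A vertex is \emph{plain} if it is trivalent and carries no leg. For a plain vertex $V$ with outgoing slopes $a,b,c$, put $\Delta_V=|a\wedge b|$. We say that $V$ is \emph{flat} if $\Delta_V=0$.

\begin{defi}
A \emph{simple type} is a pair $(\Gamma,\nu)$, up to isomorphism, such that:
\begin{itemize}
\item $\Gamma$ is trivalent of genus $g$, and its legs are attached to distinct vertices;
\item cutting $\Gamma$ at these $g$ marked vertices yields a tree;
\item the slopes belong to $L^-$, and no plain vertex is flat.
\end{itemize}
\end{defi}

A simple type has $4g-3$ edges and $2g-2$ plain vertices. It has no non-trivial automorphism, since an automorphism preserving $\nu$ and the legs fixes every leaf of the tree.

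\begin{lem}\label{lem-types}
Let $\Gamma$ have genus $g$ and vertices of valence at least three. Suppose that the slopes are non-zero, belong to $L^-$ and span $\RR^2$, so that $\dim\ker\kappa=4g-6$.
\begin{enumerate}
\item If $(\Gamma,\nu)$ is simple, $\Phi$ is an isomorphism onto the hyperplane where $\kappa$ is symmetric. It pulls back the measure $\delta(\kappa_{12}-\kappa_{21})\,dw$ to $\big(\prod_V\Delta_V\big)d\ell$.
\item Otherwise, $\ker\kappa$ is not contained in the image of $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $w\in\Hom(H_\Gamma,\RR^2)$ is a choice of positions $x_\lambda$ for the $2g$ leaves of the tree, up to translation. We have $\kappa(w)=\sum x_\lambda\otimes\nu_\lambda$, where $\nu_\lambda$ is the slope towards the leaf. The hyperplane is therefore $\sum x_\lambda\wedge\nu_\lambda=0$.

Take two leaves adjacent to the same vertex $V$. Their positions are equivalent to the position of $V$ together with two lengths, with Jacobian $\Delta_V$. The equation becomes the one for the tree with these two leaves removed. We repeat this until a single edge is left, where the statement is clear.

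(2) We show that $\operatorname{rk}\Phi-\operatorname{rk}\kappa\Phi\leq4g-7$. Write $\#E=4g-3-d$. As $\Gamma$ is obtained from a trivalent graph by contracting $d$ edges, it has at least $2g-2-2d$ plain vertices. Sliding a flat vertex along its line gives an element of $\ker\Phi$, and these elements are independent.

If every plain vertex is flat, then
$$\operatorname{rk}\Phi\leq4g-3-d-\max(0,2g-2-2d)\leq3g-2.$$
Since $\operatorname{rk}\kappa\Phi\geq2$ and $3g-4\leq4g-7$, we are done.

Otherwise three slopes are pairwise independent, so $\operatorname{rk}\kappa\Phi=3$, and we need $\operatorname{rk}\Phi\leq4g-4$. This is clear if $d>0$ or if some plain vertex is flat. In the remaining case, the legs are at distinct vertices because no slope vanishes. The cut graph has Euler characteristic $1$ and is not a tree, so it contains a cycle $\mu$. At each plain vertex, solve $\nu_e\wedge x_V=\mu_e$ for the three outgoing edges, and put $x_V=0$ at the marked vertices. Along each edge $e$, the function $x$ changes by a multiple of $\nu_e$. These multiples form a non-zero element of $\ker\Phi$.
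\end{proof}

\subsection{Real curves of a simple type}\label{sec-lifts}

Let $(\Gamma,\nu)$ be simple. Take a projective line with three real special points for each vertex, and plumb these lines along $\Gamma$ using real local coordinates. For small non-zero real parameters $t_e=\varepsilon_e e^{-2\pi\ell_e}$, with $\varepsilon\in\{\pm1\}^E$, this gives a real curve $C_t$ with real marked points. Let $\omega_t$ be the holomorphic form with $\int_{\alpha_e}\omega_t=-i\nu_e$. Since $\sigma\alpha_e=-\alpha_e$, it satisfies $\sigma^*\omega_t=\overline\omega_t$.

The real parts of its periods define $w(t)\in\Hom(H_\Gamma,\RR^2)$. By \eqref{eq-plumbing} and Riemann's bilinear relations,
\begin{equation}\label{eq-w}
w(t)=\Phi(\ell)+\Re h(t),\qquad\kappa(w(t))=\int_{C_t}\Re\omega_t\wedge\Im\omega_t,
\end{equation}
where $h$ is holomorphic near $0$ and linear in $\nu$. The last matrix is symmetric.

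The class $\gamma-\sigma\gamma$ is a sum of vanishing cycles, so the imaginary parts of the periods lie in $\frac12L^-$. Modulo $L^-$, they give a homomorphism
$$\varphi_\varepsilon:H_\Gamma\longrightarrow\tfrac12L^-/L^-$$
which depends only on the signs. By \eqref{eq-plumbing} and continuity, changing the sign $\varepsilon_e$ adds $\frac12\gamma_e\nu_e$ to $\varphi_\varepsilon(\gamma)$.

By \eqref{eq-solution}, $(C_t,\omega_t)$ gives a solution if and only if $w(t)$ belongs to
$$\Omega_\varepsilon=\big\{w:\ \kappa(w)=mI,\quad w(\gamma)+i\varphi_\varepsilon(\gamma)\equiv\P(\gamma)\bmod L\ \text{ for all }\gamma\in H_\Gamma\big\}.$$
This set is either empty or a coset of the lattice $\Lambda=\Hom(H_\Gamma,L^+)\cap\ker\kappa$, which has rank $4g-6$.

\begin{defi}
We let $\rho(\Gamma,\nu)\leq2^{4g-3}$ be the number of $\varepsilon$ with $\Omega_\varepsilon\neq\emptyset$. We set
$$\Pi(\Gamma,\nu)=\Phi(\RR_{\geq0}^E)\cap\kappa^{-1}(mI),$$
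and normalize its $(4g-6)$-dimensional volume so that $\Lambda$ has covolume one.
\end{defi}

Moving the $p_i$ by real vectors translates $\Omega_\varepsilon$, since $\kappa$ only involves closed cycles. So $\rho$ depends on $\P$ only through the components of $A(\RR)$ containing the points.

Below, $c$ denotes constants depending only on $g$. We use the following remark several times. In a reduced basis of $L^-$, the maps $\Phi$ and $\kappa$ have integer coefficients of size $O(|\nu|)$. By Cramer's rule, the inverses, kernel bases and linear relations derived from them can be chosen rational, of height $O(|\nu|^c)$.

\begin{prop}\label{prop-corresp}
Let $\theta>0$ be small enough in terms of $g$, let $m$ be large, and let $(\Gamma,\nu)$ be simple with $|\nu|\leq m^\theta$. The number of solutions $(C_t,\omega_t)$ with all $\ell_e\geq\sqrt m$ is
$$\rho(\Gamma,\nu)\vol\Pi(\Gamma,\nu)+O\big(m^{4g-6-\frac12+c\theta}\big).$$
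\end{prop}

\begin{proof}
Fix $\varepsilon$. By \eqref{eq-w} and Lemma~\ref{lem-types}(1), the map $\ell\mapsto\Phi^{-1}w(t)$ is defined on the convex set $\{\ell_e\geq\sqrt m\}$. It differs from the identity by a map of size $O(m^{c\theta})$ with derivative $O(m^{c\theta}e^{-2\pi\sqrt m})$. It is therefore injective, its image lies in $\RR^E_{\geq0}$, and by the contraction principle its image contains $\{\ell_e\geq2\sqrt m\}$. So the number of solutions with signs $\varepsilon$ is $\#(\Omega_\varepsilon\cap\Pi)$, up to the points of $\Omega_\varepsilon\cap\Pi$ at which some $\ell_e$ is less than $2\sqrt m$.

On $\Pi$ we have $\sum\ell_e|\nu_e|^2=2m$, so $\Pi$ has diameter $O(m)$. Given $e$, some plain vertex is not adjacent to $e$, because $2g-2>2$. The tensors $\nu\otimes\nu$ at that vertex span the symmetric matrices. Hence $\ell_e$ is not constant on $\kappa^{-1}(mI)$, and its gradient there has norm $\gtrsim m^{-c\theta}$. The exceptional points thus lie in slabs of width $O(m^{1/2+c\theta})$, and there are $O(m^{4g-7+1/2+c\theta})$ of them.

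Finally, $\Lambda$ has a fundamental cell of diameter $O(m^{c\theta})$ and volume $\gtrsim1$. As $\Pi$ is convex, a coset of $\Lambda$ has $\vol\Pi+O(m^{4g-7+c\theta})$ points in $\Pi$.
\end{proof}

\subsection{The tropical series}

\begin{prop}\label{prop-converge}
Summing over all simple types, $\sum|\nu|^{1/24}\vol\Pi(\Gamma,\nu)\lesssim m^{4g-6}$.
\end{prop}

\begin{proof}
There are finitely many graphs, so we fix $\Gamma$. Erasing the marked vertices leaves a trivalent graph with a set $E^\circ$ of $3g-3$ edges. The slopes $\nu_1,\dots,\nu_g$ of its marked edges determine $\nu$, and $|\nu|\asymp\max|\nu_i|$. Let $k$ be the index in $L^-$ of the lattice $L_\nu$ they generate, and put $P=\prod_{e\in E^\circ}|\nu_e|$.

The map $\kappa$ sends $\Hom(H_\Gamma,L^+)$ onto $L^+\otimes L_\nu$, whose covolume is $\asymp k^2$. By Lemma~\ref{lem-types}(1),
$$\vol\Pi\asymp k^2\prod_V\Delta_V\int_{\RR^E_{\geq0}}\delta\Big(\sum_e\ell_e\,\nu_e\otimes\nu_e-mI\Big)d\ell.$$
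For a plain vertex $V$ with slopes $a,b,c$, put $S_V=\Delta_V^3/(|a||b||c|)^2\leq1$. Let $S$ be the largest $S_V$. Then $\prod\Delta_V=P^{4/3}\prod S_V^{1/3}\leq SP^{4/3}$, as there are at least four plain vertices.

Integrate out the three lengths at a vertex with $S_V=S$. The Jacobian is $\Delta_V^3$, and the other lengths lie in $[0,2m/|\nu_e|^2]$. So the integral is $\lesssim m^{4g-6}S^{-1}\prod_{e\in E}|\nu_e|^{-2}$, and
\begin{equation}\label{eq-volume}
\vol\Pi\lesssim m^{4g-6}\,k^2P^{-2/3}\prod_{i=1}^g|\nu_i|^{-2}.
\end{equation}

Let $1\lesssim\lambda_1\leq\lambda_2$ be the successive minima of $L_\nu$, so that $\lambda_1\lambda_2\asymp k$. At each plain vertex two slopes have length at least $\lambda_2$. Hence $P\geq(\lambda_1\lambda_2^2)^{g-1}\gtrsim k^4\lambda_1^{-2}$. We also have $P^2\gtrsim|\nu|\prod|\nu_i|$. Writing $P^{-2/3}=P^{-7/12}P^{-1/12}$ in \eqref{eq-volume}, we obtain
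$$|\nu|^{1/24}\vol\Pi\lesssim m^{4g-6}\,k^{-1/3}\lambda_1^{7/6}\prod_{i=1}^g|\nu_i|^{-2-1/24}.$$

The sum of $|x|^{-2-1/24}$ over $x\in L_\nu\setminus0$ is $O(\lambda_1^{-2})$. The sum over those $x$ with $|x|\geq\lambda_2$ is $O(1/k)$. At least one $\nu_i$ is of the second kind. So the types with a given lattice $L_\nu$ contribute $O\big(m^{4g-6}k^{-4/3}\lambda_1^{-17/6}\big)$.

A vector $x\in L^-$ of divisibility $d$ is a shortest vector of at most $d$ sublattices of index $k$, and of none unless $d|k$. We conclude because
$$\sum_{x\in L^-\setminus0}|x|^{-17/6}\sum_{k\in\dv(x)\ZZ_{>0}}\dv(x)\,k^{-4/3}\lesssim1.\qedhere$$
\end{proof}

\begin{prop}\label{prop-positive}
There is a simple type with $\rho(\Gamma,\nu)\geq1$ and $\vol\Pi(\Gamma,\nu)\gtrsim m^{4g-6}$.
\end{prop}

\begin{proof}
Let $(a,b)$ be the basis of $L^-$ dual to a reduced basis $(a^*,b^*)$ of $(L^-)^*$. On the complete graph with four vertices, put the slopes $a,b,-a,-b$ along a $4$-cycle. Balancing gives the diagonals the slopes $\pm(a+b)$ and $\pm(a-b)$. To raise the genus by one, replace a vertex with incoming slopes $p,q,-p-q$ by a triangle with slopes $q,p+q,p+2q$. Once genus $g$ is reached, mark the edges outside a spanning tree. We obtain a simple type with $|\nu|\lesssim1$, in which the slopes at each plain vertex generate $L^-$.

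With $x=|a^*\cdot b^*|\leq\frac12\min(|a^*|^2,|b^*|^2)$ and a suitable sign, we have
$$I=(|a^*|^2-x)\,a^{\otimes2}+(|b^*|^2-x)\,b^{\otimes2}+x\,(a\pm b)^{\otimes2}.$$
Since $(a+b)^{\otimes2}+(a-b)^{\otimes2}=2a^{\otimes2}+2b^{\otimes2}$, the cone spanned by these four squares contains a ball of radius $\gtrsim1$ around $I$. So $\Pi$ has a point with all $\ell_e\gtrsim m$, and $\vol\Pi\gtrsim m^{4g-6}$.

It remains to find admissible signs. Write $\nu=\sum_j\gamma_j\otimes\nu_j$, where $(\gamma_j)$ is a basis of $H_1(\Gamma)$. Consider the homomorphisms $\varphi:H_\Gamma\to\frac12L^-/L^-$ such that
\begin{equation}\label{eq-parity}
\sum_j2\varphi(\gamma_j)\wedge\nu_j=0\quad\text{in }\wedge^2(L^-/2L^-).
\end{equation}
They form an $\mathbb F_2$-vector space of dimension $4g-3$. It contains every $\varphi_\varepsilon$, because the two components of $\Im\omega_t$ have zero cup product. The slopes at each plain vertex generate $L^-/2L^-$, so the proof of Lemma~\ref{lem-types}(1) shows that $\Phi$ is injective modulo $2$. The $2^{4g-3}$ maps $\varphi_\varepsilon$ are therefore distinct, and they are all the solutions of \eqref{eq-parity}.

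The form $dx_1\wedge dx_2$ vanishes on $\beta$, and the $\nu_j$ generate $L^-$. So we can write $\beta=\sum_j(-i\nu_j)\wedge b_j$ with $b_j\in L$. Extend $\gamma_j\mapsto b_j$ to a homomorphism $\psi:H_\Gamma\to\CC^2$ with $\psi(\gamma)\equiv\P(\gamma)$ modulo $L$. Then $\kappa(\Re\psi)=mI$. As the points are real, $\Im\psi$ takes values in $\frac12L^-$. It satisfies \eqref{eq-parity} because $dy_1\wedge dy_2$ vanishes on $\beta$. Hence $\Im\psi\equiv\varphi_\varepsilon$ for some $\varepsilon$, and $\Re\psi\in\Omega_\varepsilon$.
\end{proof}

\section{The asymptotic formula}\label{sec-asym}

We now show that the curves of Proposition~\ref{prop-corresp} account for almost all solutions.

\begin{prop}\label{prop-most}
Let $0<\theta<1/4$. There is $\theta'>0$, depending only on $g$ and $\theta$, such that all but $O_\theta(m^{4g-6-\theta'})$ solutions are of the form $(C_t,\omega_t)$, for a simple type with $|\nu|\leq m^\theta$ and with all $\ell_e\geq\sqrt m$.
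\end{prop}

\begin{proof}
Fix a sector, with dual graph $\Gamma$. For a solution in it, put $\nu_e=-\Im\int_{\alpha_e}\omega\in\frac12L^-$. This is a slope function. It is $\sigma$-invariant, because $\sigma\alpha_e=-\alpha_{\sigma e}$. By Lemma~\ref{lem-sector}(3),
$$\ell_e|\nu_e|^2\lesssim m,\qquad\Re\int_\gamma\omega=\sum_e\gamma_e\ell_e\nu_e+O(\sqrt m).$$

\emph{Separating the scales.} Let $D$ be a large constant depending on $g$, and put $\eta_k=\frac\theta2D^{k-(4g-2)}$ for $0\leq k\leq4g-2$. There are at most $4g-3$ edges. So for some $\eta=\eta_k$ with $k<4g-2$, none of the numbers $\ell_e|\nu_e|$ lies in $(m^{1-D\eta},m^{1-\eta}]$. Call $e$ \emph{long} if $\ell_e|\nu_e|>m^{1-\eta}$. We fix $\eta$ and the set of long edges, which leaves $O(1)$ cases.

Let $\Gamma'$ be obtained by contracting the other edges. It carries an action of $\sigma$, and its slopes are non-zero and of size $O(m^\eta)$. With $\Phi$ and $\kappa$ now referring to $\Gamma'$, we have
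\begin{equation}\label{eq-approx}
\Re\int_\gamma\omega=\Phi(\ell)(\gamma)+O(m^{1-D\eta}).
\end{equation}
These periods have size $O(m)$ and lie in fixed cosets of $\frac12L^+$. Let $g'\leq g$ be the dimension of the $\sigma$-invariant part of $H_1(\Gamma',\RR)$.

\emph{First case: $g'<g$.} Let $v$ be a shortest non-zero vector among the $v_l$ of Section~\ref{sec-upper}. With our bound on the systole, $\dv(v)\lesssim|v|\lesssim m$ and $K(v)\lesssim m^2/|v|^2$. By \eqref{eq-fixed-v}, the number of solutions with $|v|>m^\eta$ is
$$\lesssim m^{4g-6+\epsilon}\sum_{|v|>m^\eta}|v|^{-3}\lesssim m^{4g-6+\epsilon-\eta}.$$
By Lemma~\ref{lem-absolute}, the absolute periods of the remaining solutions take $O(m^{2g-4+\epsilon+3\eta})$ values. Fix them. This fixes $\nu$, and also the imaginary parts of all periods. What is left to count is the vector in $\RR^{2g-2}$ formed by the real parts of the periods along fixed paths from $z_1$ to $z_2,\dots,z_g$.

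Let $\lambda$ be a $\sigma$-invariant real function on the edges of $\Gamma'$ such that $\Phi(\lambda)$ vanishes on $H_1(\Gamma')$. Then there is a map $x$ from the vertices to $\RR^2$, unique up to translation, which changes by $\lambda_e\nu_e$ along each edge $e$. It is $\sigma$-invariant, because $\sigma$ fixes the marked vertices. The moment $\mu_e=\nu_e\wedge x$ has the same value at both ends of $e$. By balancing, $\mu$ is an invariant cycle of $\Gamma'$. If $\mu=0$, the value of $x$ at a vertex is parallel to any adjacent slope. So the values of $x$ at the $g$ marked points vary in a space of dimension at most $g'+g$, which contains the translations. Their differences vary in a space of dimension at most $g'+g-2<2g-2$. The last inequality also holds if $\Gamma'$ has no edge.

Hence there is a non-zero linear form on $\RR^{2g-2}$ whose value on the relative periods of $\Phi(\lambda)$ is, for every invariant $\lambda$, a linear function of $\Phi(\lambda)|_{H_1(\Gamma')}$. Both can be chosen of height $O(m^{c\eta})$. Apply this to the difference of the lengths of two solutions. By \eqref{eq-approx}, the vectors we are counting lie in a slab of width $O(m^{1-D\eta+c\eta})$. So there are $O(m^{2g-2-D\eta+c\eta})$ of them. By Lemma~\ref{lem-finite}, the solutions with $|v|\leq m^\eta$ number $O(m^{4g-6+\epsilon-(D-c-3)\eta})$.

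\emph{Second case: $g'=g$.} Both $\Gamma$ and $\Gamma'$ have genus $g$. So the components of $C_0$ are rational, the contracted edges form a forest, the vertices of $\Gamma'$ have valence at least three, and $H_\Gamma=H_{\Gamma'}$. The involution $\sigma$ acts trivially on $H_\Gamma$, and by $-1$ on the vanishing cycles. Therefore $\int_{\alpha_e}\omega=-i\nu_e$ with $\nu_e\in L^-$, and the real parts of the periods define $w\in\Hom(H_{\Gamma'},\RR^2)$ with $\kappa(w)=mI$. In particular the slopes span $\RR^2$. The pair $(\nu,w)$ determines all periods, and $\nu$ takes $O(m^{2g\eta})$ values.

Suppose that $(\Gamma',\nu)$ is not simple. By Lemma~\ref{lem-types}(2), some linear form of height $O(m^{c\eta})$ vanishes on the image of $\Phi$ but not on $\ker\kappa$. By \eqref{eq-approx}, $w$ lies in a slab of width $O(m^{1-D\eta+c\eta})$ in the $(4g-6)$-dimensional space $\kappa^{-1}(mI)$. By Lemma~\ref{lem-finite}, these solutions number $O(m^{4g-6-(D-c-2g)\eta})$.

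Suppose finally that $(\Gamma',\nu)$ is simple. Then $\Gamma'=\Gamma$, and $\sigma$ acts trivially on it, since a simple type has no automorphisms. So the solution is one of the $(C_t,\omega_t)$ of Section~\ref{sec-lifts}; the change of plumbing coordinates alters the $\ell_e$ by $O(1)$. We have $|\nu|\lesssim m^{\theta/2}$ and $\ell_e\gtrsim m^{1-\theta}$, which gives the required bounds for large $m$.

We take $D$ larger than $c+2g+1$ and $\epsilon=\eta_0/2$. The statement follows with $\theta'=\eta_0/2$.
\end{proof}

\begin{theo}\label{theo-asymptotic}
Let $g\geq3$. There is $\eta>0$ such that, for all $(A,\beta)$ of systole at least $\varsigma$ and all generic configurations $\P$ of real points,
$$R_g(A,\beta,\P)=\sum_{(\Gamma,\nu)\ \mathrm{simple}}\rho(\Gamma,\nu)\vol\Pi(\Gamma,\nu)+O_{g,\varsigma}\big(n^{2g-3-\eta}\big).$$
The sum is $\asymp_{g,\varsigma}n^{2g-3}$, and depends on $\P$ only through the components of $A(\RR)$ containing the points.
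\end{theo}

\begin{proof}
The size of the sum is given by Propositions~\ref{prop-converge} and~\ref{prop-positive}, and its dependence on $\P$ was noted in Section~\ref{sec-lifts}. By Theorem~\ref{theo-upper}, we may assume that $m$ is large.

Fix a small $\theta$. By Proposition~\ref{prop-most}, up to an error $O(m^{4g-6-\theta'})$ we only need to count the solutions $(C_t,\omega_t)$ with $|\nu|\leq m^\theta$ and $\ell_e\geq\sqrt m$. They are pairwise non-isomorphic, because near a stable curve all isomorphisms come from its automorphisms, and simple types have none.

There are $O(m^{2g\theta})$ types with $|\nu|\leq m^\theta$. The errors in Proposition~\ref{prop-corresp} add up to $O(m^{4g-6-1/4})$ if $\theta$ is small enough. By Proposition~\ref{prop-converge}, the remaining types contribute $O(m^{4g-6-\theta/24})$ to the series. Since $m^{4g-6}=n^{2g-3}$, the formula follows.
\end{proof}

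\begin{expl}
Fix $A$, a real ample class $\beta_0$, and the components containing the points. Take $\beta=k\beta_0$. Each volume is proportional to $k^{4g-6}$. The condition $\Omega_\varepsilon\neq\emptyset$ is a congruence modulo $L^+\otimes L_\nu$, so each $\rho$ is periodic in $k$. Therefore
$$R_g(A,k\beta_0,\P)=c(k)\,k^{4g-6}+O(k^{4g-6-2\eta}),$$
uniformly in the generic configuration $\P$. Here $c(k)$ is a uniform limit of periodic functions, bounded away from zero. The complex count is $k^{6g-8+o(1)}$.
\end{expl}

\begin{coro}\label{coro-max}
Let $g\geq3$ and $d^2|n$. Consider all real abelian surfaces $A$, all real ample classes $\beta$ of divisibility $d$ with $\beta^2=2n$, and all generic configurations $\P$ of real points. For $n$ large in terms of $g$,
$$n^{2g-3}\lesssim_g\ \max R_g(A,\beta,\P)\ \lesssim_{g,\epsilon}n^{2g-3+\epsilon}.$$
\end{coro}

\begin{proof}
The upper bound is Theorem~\ref{theo-upper}. For the lower bound, by Theorem~\ref{theo-asymptotic} it is enough to find a pair $(A,\beta)$ whose systole is bounded below by an absolute constant. Write $n=d^2n'$, and put
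$$a=\lceil\sqrt{n'}\rceil,\qquad b=\lceil n'/a\rceil,\qquad B=d\begin{pmatrix}a&1\\ab-n'&b\end{pmatrix}.$$
The matrix $B$ has determinant $n$, divisibility $d$ and entries $O(m)$. So $mB^{-1}$ has determinant one and bounded entries, and the lattice $L=mB^{-1}\ZZ^2\oplus i\ZZ^2$ has no short vector. The real class on $\CC^2/L$ with matrix $mI$ is ample and integral, and its coordinates in the basis of $L$ are the entries of $B$.
\end{proof}

\end{document}
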